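# On exact and optimal tests with non-concurrent controls in adaptive platform trials

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background** Regression with a step function for time is the standard frequentist way to include non-concurrent controls in a platform trial. Its guarantees assume sample sizes fixed in advance, whereas platform trials drop, add and reweight arms in response to their own data.

**Methods** We consider normal responses, any number of arms and periods, and a time trend common to all arms. We call a test valid if it controls the type 1 error rate however the interim decisions are made, and we determine what power valid tests can have.

**Results** Under an ordinary futility rule, the type 1 error rate of the step function model tends to one as the platform grows, even without a time trend. We construct tests that use non-concurrent controls and are exact under every decision policy. They form a complete class: if any valid test attains prescribed levels of information over the possible courses of the trial, one of them does. When many arms are guaranteed to recruit beyond each decision, their power approaches the power for a known control response. In platforms that replace stopped arms, the step function model with a new parameter for each other arm after each of its reviews is exact, and is uniformly most powerful among valid unbiased tests.

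**Conclusions** Non-concurrent controls are compatible with unrestricted interim decisions and exact error control. Their value depends on the recruitment that is guaranteed before each decision.

## 1 Background

A platform trial compares several treatments with one control, and treatments join or leave while it runs. For a treatment that joins late, the controls randomised before its entry are called non-concurrent. Lee and Wason [1] and Bofill Roig et al. [2] included them through a regression on treatment and period, which we call the *step model*. Arms that recruit in consecutive periods reveal the time trend, and so carry earlier control data forward. If the trend is additive and common to all arms, the estimates are unbiased and power exceeds that of the concurrent analysis [2]. Network, Bayesian and Gaussian process methods pursue the same aim [3–5].

The guarantees for the step model concern fixed designs. Bofill Roig et al. [2] noted that interim analyses make the periods depend on the responses, and left this case open. Two hypothetical trials show what a solution must accommodate.

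**Platform trial with futility analyses.** Each arm is reviewed halfway through recruitment. The futility boundary is non-binding, and a sponsor may also withdraw an arm after seeing its results. The team that analyses a later arm cannot write down the rule that selected the earlier arms.

**Platform trial with delayed responses.** The endpoint is measured a year after randomisation, and allocation is updated as responses arrive. When one period's responses become known, the next period has already been recruited. Part of the design is then settled before the data that could influence it are seen.

The closest work is by Krotka, Posch and Bofill Roig [6]. For two treatments and one interim analysis with known boundaries, they calculated the bias of the step model and proposed a mean adjusted estimator. Their test is approximate, and its error rate was assessed by simulation.

We use two ideas from adaptive designs. One is to choose weights from past data while fixing their total variance. It is due to Fisher [7], and Robertson and Wason [8] developed adaptive weights for multi-arm trials. The other is to compare conditional rejection probabilities [9], which is known to be difficult with nuisance parameters [10]. In related work on batched experiments, Zhang et al. [11] allow for drift by using only comparisons within batches. Chen and Andrews [12] show that, for an unrestricted design, inference conditional on the design cannot improve on using the last batch alone.

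In this article we show that interim decisions can make the step model fail completely, and we give exact replacements for general adaptive platforms. We then characterise the information that any valid test can attain, and identify a uniformly most powerful unbiased test for an important class of designs.

## 2 Methods

The trial has periods $s=1,\dots,S$, a control $k=0$, an arm under test $k=*$, and other experimental arms $k=1,\dots,K$, which we call *bridging arms*. A patient in arm $k$ and period $s$ has response

$$Y=f_s+\theta_k+\sigma\varepsilon,\qquad \theta_0=0. \tag{1}$$

The errors are independent and standard normal, and $\sigma$ is known (see Section 4 for extensions). The trend $f_1,\dots,f_S$ and the effects $\theta_1,\dots,\theta_K$ are unrestricted nuisance parameters. We write $\theta=\theta_*$ and test $H_0:\theta\le0$ at level $\alpha$. Let $z=\Phi^{-1}(1-\alpha)$, and let $\varphi$ be the standard normal density.

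### 2.1 Interim decisions

A *scenario* $d$ is an array of sample sizes $n_{k,s}(d)$. The protocol allows a finite set $D$ of scenarios. In each of them, the control and the tested arm recruit in period $S$.

Let $D_s(d)$ be the class of scenarios not yet ruled out when the responses of period $s$ become available in a trial following $d$. These classes form successively finer partitions, with $D_0(d)=D$ and $D_S(d)=\{d\}$. Scenarios in one class $D_s$ share the sample sizes of periods $1,\dots,s$. With delayed responses they also share later ones.

A *policy* selects $D_s$ within $D_{s-1}$ as an arbitrary, possibly randomised, function of the earlier decisions and the responses of periods before $s$. This covers dropping arms, data-dependent entry and response-adaptive allocation. A *fixed scenario* is a policy that follows one $d$ whatever the data.

Write $\underline n_{k,s+1}$ for the minimum of $n_{k,s+1}$ over the current class $D_s$, and put

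$$g_{k,s}=\left(\frac1{n_{k,s}}+\frac1{\underline n_{k,s+1}}\right)^{-1},\qquad g_s=\sum_{k=1}^K g_{k,s},$$

with $g_{k,s}=0$ if either sample size is zero. We call $g_s$ the *guaranteed bridge* between periods $s$ and $s+1$.

### 2.2 Validity and information

A test may be any function of the realised scenario and the responses. It is *valid* if its rejection probability is at most $\alpha$ for all $\theta\le0$, all nuisance parameters and all policies.

A valid test *attains the information profile* $I:D\to[0,\infty)$ if its power in each fixed scenario $d$ is at least

$$\Phi\big(\theta\sqrt{I(d)}/\sigma-z\big)$$

for all $\theta>0$ and all nuisance parameters. It is *unbiased* if it attains $I\equiv0$. In particular, a valid test is unbiased if it never has less power than the *concurrent analysis*, the period-stratified z-test of the tested arm against control.

### 2.3 Tests based on non-anticipating weights

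Let $\bar y_{k,s}$ be the mean response in arm $k$ and period $s$. Consider weights $w_{k,s}(d)$ that vanish on empty cells, and set

$$Z_w=\frac1\sigma\sum_{k,s}w_{k,s}\bar y_{k,s},\qquad v(d)=\sum_s w_{*,s},\qquad V(d)=\sum_{k,s}\frac{w_{k,s}^2}{n_{k,s}}.$$

The weights are *balanced* if they sum to zero in each period and in each bridging arm. They are *non-anticipating* if the weights of period $s$ depend on $d$ only through $D_s(d)$. The weights of the step model are balanced, but those of early periods depend on later decisions.

If $V(d)\le1$, we can add some $t(d)\ge0$ to $w_{*,S}$ and subtract it from $w_{0,S}$ so that $V(d)=1$. This *final adjustment* preserves both properties and increases $v(d)$ by $t(d)$.

## 3 Results

Section 3.1 shows how the step model fails. Section 3.2 gives the exact tests and proves that they are complete. Sections 3.3 and 3.4 establish their optimality under data-dependent policies. The proofs are in the supplementary material.

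### 3.1 The step model under interim decisions

In the *rolling platform*, the control receives $n$ patients per period. In each period $s<S$, $m$ bridging arms enter with $n$ patients each. Each of them recruits a further $n$ or $\gamma n$ patients in period $s+1$ and then leaves, where $0\le\gamma<1$. The tested arm receives $n$ patients in period $S$.

The *planned rule* gives an arm the full $n$ further patients exactly when its first mean exceeds the concurrent control mean. For $\gamma=0$, this is stopping for futility at a one-sided p-value of $1/2$.

**Theorem 1.** *Fix $n$ and $\gamma$, let all treatment effects be zero, and let the planned rule be followed. As $\min(m,S)\to\infty$, the step model estimate of $\theta$ tends to $+\infty$ in probability, and the type 1 error rate of its z-test tends to one.*

The arms that continue at full size did well by chance, and then regress to the mean. The model reads this as a downward time trend, and the errors accumulate over periods. For $\gamma=0$, fixed $S$ and $m\to\infty$, the limiting distribution of the estimate has mean about $0.45(S-1)\sigma/\sqrt n$.

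### 3.2 Exact tests and attainable information

**Theorem 2.**

*(a) If $w$ is balanced and non-anticipating and $V\equiv1$, then under every policy and all parameter values*

$$Z_w-v(d)\,\theta/\sigma\sim N(0,1). \tag{2}$$

*(b) A profile $I$ is attained by some valid test if and only if there are balanced, non-anticipating weights with*

$$V(d)\le1\quad\text{and}\quad v(d)\ge\sqrt{I(d)}\qquad\text{for all }d\in D. \tag{3}$$

*After the final adjustment, the test $Z_w>z$ attains $I$ and has type 1 error rate exactly $\alpha$ at $\theta=0$ under every policy.*

Part (b) applies to all valid tests, including nonlinear, bias-corrected and Bayesian ones. The constraints (3) are convex, so maximising a weighted average of the $v(d)$ is a convex program that can be solved at the design stage. If $v>0$, then (2) also gives the exact lower confidence bound $\sigma(Z_w-z)/v(d)$.

**Corollary 1.** *Let the tested arm and the control have fixed sample sizes. Suppose the tested arm enters in period $e>1$ and the control recruits in every period.*

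*(a) Suppose each class $D_{e-1}$ contains, for each bridging arm that has already recruited, a scenario in which that arm recruits no further. Then every attainable profile is attained without the responses of periods before $e$.*

*(b) If $g_{e-1}>0$ in every scenario, some attainable profile exceeds that of the concurrent analysis in every scenario.*

As an example, take the two-period design of [2], with $n_{0,1}=n_{1,1}=n_{0,2}=125$ and $n_{*,2}=250$. Allow $n_{1,2}$ to be chosen freely between 30 and 125 after period 1. Use

$$\sigma Z_w=v\,(\bar y_{*,2}-\bar y_{0,2})+2.5\,\big[(\bar y_{1,1}-\bar y_{0,1})-(\bar y_{1,2}-\bar y_{0,2})\big],$$

where $v$ is the positive root of $V=1$. This gives the following information.

| $n_{1,2}$ | 125 | 60 | 30 |
|---|---|---|---|
| Exact test ($v^2$) | 100.0 | 94.6 | 84.0 |
| Step model, had $n_{1,2}$ been fixed in advance | 100.0 | 95.9 | 91.9 |
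| Concurrent analysis | 83.3 | 83.3 | 83.3 |

If arm 1 continues at full size, the test coincides with that of [2]. It remains exact however $n_{1,2}$ is chosen.

### 3.3 Efficiency in large platforms

**Theorem 3.** *Let $1\le\ell\le S$. Suppose that in every scenario the tested arm has $n$ patients, all in the last $\ell$ periods, and the control has at least $n_0$ patients in each of these periods. Suppose also that $g_s\ge g>0$ for $S-\ell<s<S$. Put*

$$I=\left(\frac1n+\frac1{\ell n_0}+\frac{2\ell}{g}\right)^{-1}.$$

*For $\theta>0$, an exact test $Z_w>z$ has power at least $\Phi(\theta\sqrt I/\sigma-z)$ under every policy. No test with level $\alpha$ under a given policy has power above $\Phi(\theta\sqrt n/\sigma-z)$ under that policy, even if all nuisance parameters are known.*

In the rolling platform with $\gamma>0$, we have $g=mn\gamma/(1+\gamma)$. Taking $\ell=\min(S,\lceil\sqrt m\rceil)$ gives $I\to n$ as $\min(m,S)\to\infty$, whereas the concurrent analysis has information $n/2$. Thus, in trials where the step model almost always rejects a true null hypothesis, the exact test doubles the information and is asymptotically optimal among all tests.

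### 3.4 A uniformly most powerful unbiased test

Let the control and the tested arm have fixed sample sizes, and let the bridging arms occupy *lanes*. A lane recruits a fixed positive number of patients in each of a run of consecutive periods. This run is divided into fixed *stages*, and each lane starts with its own treatment.

Between two stages, with all responses so far available, the lane's treatment is reviewed. Stopping it is always allowed, and the protocol may also allow it to continue. There are two kinds of lane:

- In a *closed* lane, the stages after a stop stay empty.
- In a *refilled* lane, a stopped treatment is replaced by any unused treatment from a pool. The pool contains at least twice as many treatments as the platform has stages.

The *split model* is the step model with a separate effect for each stage of each lane. Let $\sigma^2/I_{\rm split}$ be the variance of its least squares estimate of $\theta$ when all stages are filled.

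**Theorem 4.** *Under every policy, for every $\theta>0$ and all nuisance parameters, the power of a valid unbiased test is at most*

$$\Phi\big(\theta\sqrt{I_{\rm split}}/\sigma-z\big).$$

*Suppose all lanes are refilled or, more generally, every stage that can stay empty lasts one period. Then the z-test of the split model is exact and has this power under every policy. It is therefore uniformly most powerful among valid unbiased tests.*

The proof shows that a valid unbiased test keeps its level even if each bridging arm's effect jumps arbitrarily at each of its reviews. This links two concerns that were separate in [2]: protection against unspecified stopping forces protection against arm-specific time trends at the review times.

In the design of [6], and in the rolling platform with $\gamma=0$, every stage lasts one period. The concurrent analysis is then the optimal valid unbiased test.

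Staggering the reviews changes this. Take $m$ refilled lanes with two-period stages and $n$ patients per cell, and let the tested arm recruit in period $S$ only. Review half the lanes after odd periods and half after even periods. By recursion (A.1) with $\lambda_s=m/4$, the effective size of the control group tends to

$$n\,\big(1+\sqrt{1+m}\big)/2\qquad\text{as }S\to\infty.$$

Eight lanes therefore double the control group. If all eight were reviewed just before period $S$, they would add nothing.

## 4 Further modeling approaches

The exact tests extend in three directions (see Section B).

- **Unknown variance.** Let $\nu\ge1$ be the smallest number of within-cell degrees of freedom over all scenarios. Replacing $\sigma^2$ in (2) by the mean square of the first $\nu$ orthonormal within-cell contrasts gives an exact $t_\nu$ distribution.
- **Non-normal errors.** For centred errors with unit variance and bounded third absolute moments, (2) holds asymptotically as the smallest non-empty cell grows. The convergence is uniform over policies and over the numbers of arms and periods.
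- **Monitoring the tested arm.** With refilled lanes, the split model estimates at fixed analysis times have the same joint distribution as in a fixed design. Standard group sequential boundaries then apply.

Even without a guaranteed bridge, non-concurrent controls can be used if one of our requirements is weakened. The first option is to require error control only under a known, binding policy. The next statement applies the conditioning argument of Fithian, Sun and Taylor [13]. Let $U$ collect the response totals of all periods and all bridging arms.

**Proposition 1.** *Let $\psi$ have level $\alpha$ under a known policy. There is a level $\alpha$ test that compares the step model estimate with a critical value depending on $(d,U)$ and has the same rejection probability as $\psi$ at $\theta=0$. It is strictly more powerful for all $\theta>0$, unless it equals $\psi$ almost surely.*

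Taking $\psi$ to be the concurrent analysis gives an exact test that uniformly improves on it in the setting of [6].

The second option keeps validity under all policies and gives up a small part of the level.

**Proposition 2.** *Consider the rolling platform with $\gamma=0$, and let $0<\eta<\alpha$. There is a valid test that reduces to the concurrent analysis at level $\alpha-\eta$ whenever the planned rule has been overruled. Under the planned rule, with bounded treatment effects, its power is asymptotically at least*

$$\Phi\big(\theta\sqrt n/\sigma-\Phi^{-1}(1-\alpha+\eta)\big)$$

*as first $m\to\infty$ and then $S\to\infty$.*

## 5 Discussion

The bias found in [6] for one interim analysis accumulates without bound in a large platform. It can be avoided without modeling the decisions, by fixing the weight of each period before its responses are seen. Guaranteed recruitment is what allows these weights to be balanced later. It can come from delayed responses, from lower limits on allocation, or from reviewing different arms at different times.

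The optimality statements differ in scope. Theorem 2 covers every protocol, but compares power within fixed scenarios. Theorem 4 compares power under every policy, but only for platforms with lanes. Both concern unbiased tests, and Proposition 2 shows that this restriction matters when there are many arms. We have not determined the best finite-sample trade-off for tests that are conservative in some scenarios.

Our error rates are averages over the decisions that a policy generates, and are not conditional on the realised scenario. Decisions must not use early information on patients whose responses are still pending, a restriction familiar from adaptive survival trials [14]. As in [2], the trend must be additive and common to all arms. We also take it to be constant within periods, although periods may be as short as a randomisation block. Binary and time-to-event endpoints need separate treatment.

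## 6 Conclusions

The unmodified step model should not be the primary analysis when bridging arms are selected on their interim results. Tests with balanced, non-anticipating weights are exact under every policy and attain every information profile that a valid test can attain. Where stopped arms are replaced, we recommend staggering the reviews and fitting the split model, which needs only standard regression software.

# Supplementary material

## A Proof of Theorem 1

Neither the rule nor the estimate is affected by $f$, so take $f=0$. Choose units with $\sigma^2/n=1$. Let $x_s$ be the control mean in period $s$.

For an arm $j$ entering in period $s$, let $e_j,e'_j$ be its two means. Put $\kappa_j=1/2$ if $e_j>x_s$, and $\kappa_j=c:=\gamma/(1+\gamma)$ otherwise. Summing over these arms, define

$$\lambda_s=\sum_j\kappa_j,\qquad \Delta_s=\frac1{\lambda_s}\sum_j\kappa_j(e'_j-e_j).$$

Terms with $\kappa_j=0$ or $\lambda_s=0$ are omitted throughout. After the arm effects are eliminated, the least squares criterion is, up to a constant,

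$$\sum_s(x_s-f_s)^2+\sum_{s<S}\lambda_s(f_{s+1}-f_s-\Delta_s)^2.$$

Minimising successively over $f_1,f_2,\dots$ gives $\hat\theta=\bar y_{*,S}-F_S$, where $G_1=1$, $F_1=x_1$ and

$$G_{s+1}=1+\frac{G_s\lambda_s}{G_s+\lambda_s},\qquad F_{s+1}=\frac{x_{s+1}}{G_{s+1}}+\Big(1-\frac1{G_{s+1}}\Big)(F_s+\Delta_s). \tag{A.1}$$

With $Q_s=\prod_{u=s+1}^S(1-1/G_u)$ and $a_s=Q_s/G_s$, this reads

$$F_S=\sum_s a_sx_s+\sum_{s<S}Q_s\Delta_s.$$

In a fixed design, $F_S$ would have variance $1/G_S\le1$ and $\Delta_s$ would have variance $1/\lambda_s$. Hence $\sum_s Q_s^2/\lambda_s\le1$ in every scenario, and the nominal standard error of $\hat\theta$ is at most $\sqrt2$.

**The control term.** The $a_s$ sum to one, and they are nondecreasing because $G_{s+1}-1\le G_s$. Thus $\sum_s a_sx_s$ is a convex combination of the averages of the last $j$ control means, $j=1,\dots,S$. By the strong law of large numbers, it is $O_p(1)$.

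**The bridging term.** Put

$$h(x)=\frac{(1/2-c)\,\varphi(x)}{(1-\Phi(x))/2+c\,\Phi(x)}>0,\qquad r_s=\Delta_s+h(x_s).$$

We show that $\sum_s Q_sr_s=O_p(1)$.

If $\gamma=0$, condition on the control means and the scenario. The $e_j$ of the continuing arms are then independent standard normals truncated to $(x_s,\infty)$, with mean $h(x_s)$ and variance at most one. The $r_s$ are therefore independent and centred, with variances at most $1/\lambda_s$. The sum has second moment at most one.

If $\gamma>0$, then $h$ is bounded and $\lambda_s\ge cm$. Given $x_s$, the variable $\lambda_sr_s=\sum_j\kappa_j(e'_j-e_j+h(x_s))$ is a sum of $m$ independent centred terms of bounded variance. So $E|r_s|\le C/\sqrt m$, with $C$ depending only on $\gamma$. Since $\lambda_s\le m/2$, induction in (A.1) gives $G_s\le1+\sqrt m$. It follows that $Q_{S-i}\le\{\sqrt m/(1+\sqrt m)\}^i$. These bounds sum over $i\ge1$ to $\sqrt m$, so $E|\sum_s Q_sr_s|\le C$.

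**Divergence.** We now have

$$\hat\theta=\sum_{s<S}Q_sh(x_s)+O_p(1).$$

The $\lambda_s$ are identically distributed and tend to infinity in probability. Fix $i$ and $L$. Running (A.1) for $L$ steps from $G_{S-i-L}\ge1$ gives $G_{S-i}\ge L-o_p(1)$. As $L$ is arbitrary, $Q_{S-i}\to1$ in probability for each fixed $i$.

For every $L$, the sum above is therefore at least $(1-o_p(1))\sum_{i=1}^Lh(x_{S-i})$. These terms are positive and i.i.d., so $\hat\theta\to\infty$ in probability. The standard error is bounded, so the rejection probability tends to one. ∎

For fixed $S$ and $m\to\infty$, we have $Q_s\to s/S$, and the limit of $\hat\theta$ has mean $(S-1)\,Eh(x_1)/2$. For $\gamma=0$, $Eh(x_1)=\int\varphi^2/(1-\Phi)\approx0.90$.

## B Proofs of Theorem 2 and Corollary 1

**Lemma 1.** *Give each patient a coefficient $a_i$, determined before the responses of that patient's period are seen. If $\sum_i a_i^2=1$ always, then $N=\sum_i a_i\varepsilon_i$ is standard normal under every policy.*

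*Proof.* Order the patients by period. The process

$$\exp\Big(\mathrm it\sum_{i\le j}a_i\varepsilon_i+\frac{t^2}2\sum_{i\le j}a_i^2\Big)$$

is a bounded martingale starting at one. Its final value is $e^{\mathrm itN+t^2/2}$, so $Ee^{\mathrm itN}=e^{-t^2/2}$. ∎

By the Cramér–Wold device, several such sums are jointly normal if their coefficient vectors have non-random inner products. This gives the $t$ distribution in Section 4, because within-cell contrasts are orthogonal to the coefficients $w_{k,s}/n_{k,s}$. It also gives the group sequential extension.

For non-normal errors with $E|\varepsilon|^3\le\kappa$, Taylor's formula bounds the conditional mean of each increment of the process by $e^{t^2/2}(\kappa+2)|ta_i|^3/6$. The coefficients $w_{k,s}/n_{k,s}$ are at most $n_{\min}^{-1/2}$ in absolute value, where $n_{\min}$ is the smallest non-empty cell size in $D$. Hence

$$|Ee^{\mathrm itN}-e^{-t^2/2}|\le\frac{(\kappa+2)|t|^3}{6\sqrt{n_{\min}}},$$

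which proves the uniform convergence.

For a test $\psi$, write $\psi_d$ for its rejection function in scenario $d$. Let $\mathbf Y_s$ denote the responses of periods $1,\dots,s$.

**Lemma 2.** *Let $\psi$ be valid and unbiased, and let $\theta=0$. Then $E\psi_d=\alpha$ in every fixed scenario. If $D_s(d)=D_s(d')$, then*

$$E(\psi_d\mid\mathbf Y_s)=E(\psi_{d'}\mid\mathbf Y_s)\quad\text{almost surely}.$$

*Proof.* The first claim follows from continuity of power in $\theta$. For the second, let $B$ be an event determined by $\mathbf Y_s$. Consider the policy that follows $d$ up to period $s$, and then follows $d$ on $B$ and $d'$ otherwise. It rejects with probability

$$\alpha+E\big[\mathbf 1_B\{E(\psi_d\mid\mathbf Y_s)-E(\psi_{d'}\mid\mathbf Y_s)\}\big].$$

By validity, the last expectation is at most zero for every $B$. Exchanging $d$ and $d'$ gives the claim. ∎

*Proof of Theorem 2.* Balance removes all nuisance parameters in every scenario, so

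$$Z_w=v(d)\,\theta/\sigma+\sum_{k,s}w_{k,s}\bar\varepsilon_{k,s}.$$

Lemma 1 with $a_i=w_{k,s}/n_{k,s}$ proves (a).

Suppose (3) holds, and make the final adjustment. Since $v\ge0$, part (a) shows that the test $Z_w>z$ is valid and is exact at $\theta=0$. In a fixed scenario its power is $\Phi(v(d)\theta/\sigma-z)$, so it attains $I$.

Conversely, let $\psi$ attain $I$. It is then unbiased. Fix the nuisance parameters, set $\theta=0$, and define in each fixed scenario

$$w_{k,s}(d)=\frac{n_{k,s}\,E(\psi_d\,\bar\varepsilon_{k,s})}{\varphi(z)}.$$

The derivative of the rejection probability with respect to the mean of cell $(k,s)$ is $\varphi(z)w_{k,s}(d)/\sigma$. We check the four required properties.

1. The weights are non-anticipating by Lemma 2, because $\bar\varepsilon_{k,s}$ is a function of $\mathbf Y_s$.
2. The rejection probability equals $\alpha$ for all nuisance parameters. Differentiating in $f_s$ and in $\theta_k$ shows that the weights are balanced.
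3. The power function and its assumed lower bound agree at $\theta=0$. Comparing their right derivatives gives $v(d)\ge\sqrt{I(d)}$.
4. Let $V=V(d)>0$ and $L=\sum_{k,s}w_{k,s}\bar\varepsilon_{k,s}\sim N(0,V)$. By the definition of $w$, $E(\psi_dL)=\varphi(z)V$. Take expectations in
$$\big(\mathbf 1\{L>z\sqrt V\}-\psi_d\big)\big(L-z\sqrt V\big)\ge0$$
and use $E\psi_d=\alpha$. This gives $E(\psi_dL)\le\varphi(z)\sqrt V$, so $V\le1$. ∎

*Proof of Corollary 1.* (a) Take weights satisfying (3). For each bridging arm, $\sum_{s<e}w_{k,s}$ is constant on each class $D_{e-1}$. It is zero if the arm has not yet recruited. Otherwise it is zero by balance in the scenario where the arm recruits no further. Deleting all weights before period $e$ therefore preserves balance and $v$, and does not increase $V$.

(b) Start from the weights of the concurrent analysis, which have $V=1$ and $w_{0,e}<0$. In each class $D_{e-1}$, choose an arm $k$ with $g_{k,e-1}>0$. Add $t$ to the weights of cells $(k,e-1)$ and $(0,e)$, and subtract $t$ from those of $(0,e-1)$ and $(k,e)$. The new weights are balanced and non-anticipating, $v$ is unchanged, and

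$$V(d)=1+2t\,w_{0,e}/n_{0,e}+O(t^2).$$

As $D$ is finite, this is below one for all $d$ when $t>0$ is small. The final adjustment then strictly increases every $v(d)$. ∎

## C Proof of Theorem 3

Put $u_{*,s}=n_{*,s}/n$. Put $u_{0,s}=-1/\ell$ in the last $\ell$ periods, and $u_{0,s}=0$ earlier. The partial sums

$$R_s=-\sum_{r\le s}(u_{0,r}+u_{*,r})$$

satisfy $|R_s|\le1$ and vanish unless $S-\ell<s<S$. For each bridging arm, set

$$q_{k,s}=R_s\,g_{k,s}/g_s,\qquad u_{k,s}=q_{k,s}-q_{k,s-1},$$

with $q_{k,s}=0$ when $R_s=0$.

These weights vanish on empty cells and are non-anticipating. They are balanced, because $\sum_{k=1}^Ku_{k,s}=R_s-R_{s-1}$ and each arm's sum telescopes to zero. The bridging arms contribute at most

$$2\sum_{k,s}q_{k,s}^2\Big(\frac1{n_{k,s}}+\frac1{\underline n_{k,s+1}}\Big)=2\sum_s\frac{R_s^2}{g_s}\le\frac{2\ell}g$$

to $V$. The tested arm contributes $1/n$, and the control at most $1/(\ell n_0)$. Thus $w=\sqrt I\,u$ satisfies (3). After the final adjustment, (2) and $v\ge\sqrt I$ give the power bound under every policy.

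For the upper bound, fix the policy and the nuisance parameters. The decision probabilities cancel in the likelihood ratio of $\theta$ against $0$. This ratio is increasing in $\sum(Y-f_s)/(\sigma\sqrt n)$, where the sum runs over the tested arm. By Lemma 1, the statistic has distribution $N(\theta\sqrt n/\sigma,1)$. The Neyman–Pearson lemma completes the proof. ∎

## D Proof of Theorem 4

Here $D_s(d)$ consists of the scenarios that agree with $d$ on all stages begun by period $s$.

**Lemma 3.** *Let $\psi$ be valid and unbiased, and let $\theta=0$. Add an arbitrary constant $\beta_b$ to the responses in each stage $b$. Then $\psi$ still rejects with probability $\alpha$ under every policy.*

*Proof.* Fix $f$. Let $A_{d,s}(\mu)$ be $E(\psi_d\mid\mathbf Y_s)$ in the fixed scenario $d$ when each stage $b$ has an arbitrary effect $\mu_b$. It is continuous in $\mu$, so the null sets in Lemma 2 can be chosen independently of the treatment effects.

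Call a stage *settled at $s$* if it is the first in its lane or has begun by period $s$. We prove two claims by downward induction on $s$, for almost all $\mathbf Y_s$:

(i) $A_{d,s}$ depends on $\mu$ only through the stages settled at $s$.

(ii) $A_{d,s}$ is the same function of $\mu$ for all $d$ in a class $D_s$.

Both are trivial for $s=S$. Assume that they hold for $s+1$. We obtain $A_{d,s}$ by integrating $A_{d,s+1}$ over the responses of period $s+1$. It therefore depends only on stages that are settled at $s+1$ and have patients after period $s$. Call these stages *current*. There is at most one per lane, so they carry distinct treatments, and their effects vary freely within model (1).

A current stage that is not settled at $s$ follows a review held after period $s$. Choose $d'\in D_s(d)$ in which every lane reviewed at that time stops. Each such lane is left empty or is refilled with a treatment that $d$ never uses. By Lemma 2, $A_{d,s}=A_{d',s}$ for all treatment effects in model (1).

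The right side does not involve the treatments that $d$ assigns to its unsettled current stages, since no current stage of $d'$ carries them. So the left side does not involve them either, which proves (i). The remaining current stages carry the same treatments throughout $D_s(d)$, so Lemma 2 also gives (ii).

Now run any policy in the shifted model. For the realised scenario $d$, let $\mu_b$ be $\beta_b$ plus the effect of the treatment in stage $b$, and put $M_s=A_{d,s}(\mu)$. By (i) and (ii), $M_s$ is a function of $D_s(d)$ and $\mathbf Y_s$.

Whichever class $D_{s+1}$ is selected, integrating $M_{s+1}$ over the next responses returns $M_s$. Hence $E\psi=EM_S=M_0$. Finally, $M_0$ depends only on the first stage of each lane, whose shift can be absorbed into its treatment effect. Lemma 2 gives $M_0=\alpha$. ∎

*Proof of Theorem 4.* In the layout with all stages filled, regress the indicator of the tested arm on the stage and period indicators. Let $a_b$ and $p_s$ be the coefficients, and let $r_i$ be the residual of patient $i$. Then $I_{\rm split}=\sum_ir_i^2$, and the split model estimate is $\sum_ir_iY_i/I_{\rm split}$.

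Fix a policy and a distribution $P_1$ in model (1) with $\theta=\delta>0$. Let $P_0$ use the same policy and the same bridging effects, with $\theta=0$, period effects $f_s+\delta p_s$ and stage shifts $\beta_b=\delta a_b$. By Lemma 3, $\psi$ has size $\alpha$ under $P_0$.

Whatever decisions are made, the mean of patient $i$ is larger by $\delta r_i$ under $P_1$ than under $P_0$. For patients in empty stages, append artificial responses that the test and the policy ignore. Give them distribution $N(0,\sigma^2)$ under $P_0$ and $N(\delta r_i,\sigma^2)$ under $P_1$. The likelihood ratio is then

$$\exp(\tau N-\tau^2/2),\qquad \tau=\frac{\delta\sqrt{I_{\rm split}}}{\sigma},\qquad N=\frac{\sum_ir_i\varepsilon_i}{\sqrt{I_{\rm split}}},$$

where the $\varepsilon_i$ are the errors under $P_0$. By Lemma 1, $N$ is standard normal under $P_0$. The Neyman–Pearson lemma bounds the power by $\Phi(\tau-z)$.

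The residuals sum to zero in each stage and in each period, and they vanish in stages of one period. Under the additional assumption, the normalised weights of the split model thus vanish on every stage that can stay empty. They are balanced and non-anticipating, with $V\equiv1$ and $v\equiv\sqrt{I_{\rm split}}$. Theorem 2(a) shows that the test is exact and attains the bound. ∎

## E Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Let $T$ be the response total of the tested arm. The joint density of the scenario and the responses is a product of normal densities and parameter-free decision probabilities. Given $(d,U)$, it is therefore an exponential family in $\theta$ alone, with continuously distributed statistic $T$. The step model estimate is then an increasing affine function of $T$.

Choose the critical value so that the conditional rejection probability at $\theta=0$ equals that of $\psi$. By the Neyman–Pearson lemma, the new test rejects at least as often for $\theta>0$ and at most as often for $\theta<0$. Equality requires the two tests to agree almost surely. Averaging over $(d,U)$ proves the claim. ∎

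*Proof of Proposition 2.* We spend $\eta$ on a confidence bound for $f_S$, following the idea of Berger and Boos [15]. Take $\sigma^2/n=1$, and first suppose that the planned rule is used.

Let $N_s$ arms continue from period $s$ to period $s+1$, with means $X_j$ and $W_j$ in these periods. Let $H_j(t)$ be the distribution function, evaluated at $X_j$, of

$$N\big((X_j+W_j-t)/2,\ 1/2\big)\quad\text{truncated to }(\bar y_{0,s},\infty).$$

It is strictly increasing in $t$. At $t_s=f_{s+1}-f_s$, this truncated law is the conditional law of $X_j$ given $X_j+W_j$, the control means and the scenario. The $H_j(t_s)$ are therefore conditionally independent and uniform. Define

$$\hat t_s=\sup\Big\{t:\ \frac1{N_s}\sum_jH_j(t)\le\frac12+\sqrt{\frac{\log(2S/\eta)}{2N_s}}\Big\},$$

with $\hat t_s=\infty$ if $N_s=0$. Hoeffding's inequality gives $P(\hat t_s<t_s)\le\eta/(2S)$. Since $f_S=S^{-1}\sum_sf_s+\sum_{s<S}(s/S)\,t_s$, the bound

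$$\hat f=\frac1S\sum_s\bar y_{0,s}+\frac{\Phi^{-1}(1-\eta/2)}{\sqrt S}+\sum_{s<S}\frac sS\,\hat t_s$$

satisfies $P(\hat f<f_S)\le\eta$.

Let $B$ be the event that all decisions agree with the planned rule. On $B$, reject if $\bar y_{*,S}-\hat f>\Phi^{-1}(1-\alpha+\eta)$. Otherwise use the concurrent analysis at level $\alpha-\eta$.

Under any policy, the density of the data on $B$ is at most their density under the planned rule. Hence $P(B,\hat f<f_S)\le\eta$. The event $B$ is determined before the responses of period $S$ are seen. For $\theta\le0$, the rejection probability is thus at most

$$\eta+(\alpha-\eta)P(B)+(\alpha-\eta)P(B^c)=\alpha.$$

For the power under the planned rule, fix $S$ and condition on the control means. With bounded effects, $N_s\to\infty$ in probability as $m\to\infty$. For $\epsilon>0$, the conditional mean of $H_j(t_s+\epsilon)$ exceeds $1/2$. It is continuous in $\theta_j$, so the excess is bounded away from zero. Hoeffding's inequality gives $\hat t_s\le t_s+o_p(1)$.

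Consequently, $\hat f-f_S$ is at most $o_p(1)$ plus a normal variable whose mean and standard deviation are of order $S^{-1/2}$. Letting $S\to\infty$ gives the stated power. ∎
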